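\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathscr{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}_r}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\title{The geodesic distance between fixed rank matrices\\ is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamical low rank approximation and Riemannian low rank optimization take place on
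the manifold of rank $r$ matrices, equipped with the metric inherited from the
Frobenius norm. The geodesic equations of this manifold are known, but no general
method has been found to compute its geodesic distance or its Riemannian logarithm.
It is proven that no efficient method exists unless $\mathrm{P}=\mathrm{NP}$: there is
an absolute constant $\delta>0$ such that approximating the distance within a factor
$1+\delta$ is NP-hard. Small singular values play no role in this obstruction, which
already occurs when all nonzero singular values are close to one. The proof rests on an
expansion of the distance near two competing truncated Singular Value Decompositions
(SVD) of the identity, with a remainder that is uniform in the dimension. The result is
complemented by a local theory. The injectivity radius at any point is shown to be
exactly the smallest nonzero singular value. If two matrices differ in spectral norm by
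a small fixed fraction of that value, their shortest path is unique and is computed in
polynomially many operations.
\end{abstract}

\noindent\textbf{Key words.} Fixed rank matrix manifold, geodesic distance, Riemannian
logarithm, injectivity radius, Singular Value Decomposition, NP-hardness.

\smallskip
\noindent\textbf{AMS subject classifications.} 53C22, 68Q17, 65F55, 15A23.

\section{Introduction}

Many large computations are made affordable by constraining an unknown $l$-by-$m$
matrix to have a small rank $r$. Examples are the Dynamically Orthogonal approximation
of stochastic PDEs \cite{SL}, the dynamical low rank approximation of matrix
differential equations \cite{KL}, and low rank optimization \cite{Van,SU}. These methods
regard the set $\M$ of rank $r$ matrices as a Riemannian submanifold of the space of all
matrices. Its induced metric is the natural one, because it is the metric in which
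errors are measured and in which the truncated SVD is optimal.

The most basic quantity attached to a metric is the distance
\begin{equation}\label{eq:dist}
d(A,B)=\inf\Big\{\int_0^1\|\dot R(t)\|\D t\;\Big|\;R(t)\in\M,\ R(0)=A,\ R(1)=B\Big\}.
\end{equation}
Together with the Riemannian logarithm, which is the initial velocity of a shortest
geodesic, it underlies averaging and interpolation on manifolds, in particular the
interpolation of reduced order models \cite{Zim}. For the Grassmann manifold, both are
obtained from an SVD \cite{EAS}. For $\M$, Feppon and Lermusiaux \cite{FL} derived the
geodesic equations and the principal curvatures; the semidefinite case is treated in
\cite{VAV1}. No general solution of these equations is known. It has therefore become
customary to replace geodesics by retractions \cite{AO}, or to change the metric so that
formulas become available \cite{VAV2,MA}. The distance \eqref{eq:dist} is known to be
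equivalent to the Frobenius distance \cite{KPR}. Since $\M$ is not complete, even the
existence of a shortest path does not follow from the Hopf--Rinow theorem.

The purpose of this article is to decide whether \eqref{eq:dist} can be computed
efficiently. The answer is negative, and the scale at which the difficulty appears is
identified. First, it is NP-hard to approximate $d(A,B)$ within a fixed factor $1+\delta$
(Theorem~\ref{thm:hard}), although the factor $\sqrt2$ is elementary. Unless
$\mathrm{P}=\mathrm{NP}$, this excludes every algorithm running in polynomial time, and in
particular every formula that can be evaluated in polynomial time from SVDs, matrix
exponentials or similar operations. The same holds for the logarithm, whose norm is the
distance. The hard instances satisfy $\|A-B\|_2\le(1+\eta)\sigma_r(A)$, with $\eta$ as
small as desired. Second, the problem is tractable when $\|A-B\|_2\le c\,\sigma_r(A)$ for
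an absolute constant $c$ (Theorem~\ref{thm:local}). Third, the injectivity radius of $\M$
at $R$ is exactly $\sigma_r(R)$ (Theorem~\ref{thm:inj}).

The obstruction comes from the \emph{skeleton} of $\M$, the set where the truncated SVD
is not unique \cite{FL}. The matrices $\diag(I_r,0)$ and $\diag(0,I_r)$ are both best
rank $r$ approximations of $I_{2r}$. They are joined by a family of shortest geodesics
parameterized by the orthogonal group. When the endpoints are perturbed, the distance
selects a member of this family by minimizing a quadratic function on the group
(Theorem~\ref{thm:exp}), and this function can encode the maximum cut of a graph.

Shortest paths among polyhedral obstacles are known to be NP-hard to compute \cite{CR},
and so is the optimization of general quadratic functions over orthogonal groups and
Grassmannians \cite{BRS,LLY}. In those problems, the obstacles or the function are part
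of the input. Here the manifold is a fixed standard one, and the input consists only of
two points. To the best of our knowledge, no hardness result was previously available
for the distance of $\M$.

The article is organized as follows. Section~\ref{sec:setup} recalls the geodesic
equations and gives a criterion for a geodesic to be globally shortest.
Section~\ref{sec:local} applies it to short geodesics. The expansion of the distance is
derived in section~\ref{sec:exp}, and the hardness theorem in section~\ref{sec:hard}. Two
proofs are deferred to the appendices.

\subsection*{Notations}
It is assumed throughout that $1\le r<\min(l,m)$.
\begin{center}\small
\begin{tabular}{ll}
$\M$, $\overline{\M}$ & Real $l$-by-$m$ matrices of rank $r$, of rank at most $r$\\
$\mathcal{N}(R)=\{N\mid R^TN=0,\ NR^T=0\}$ & Normal space of $\M$ at $R$\\
$\langle A,B\rangle=\Tr(A^TB)$, $\|A\|$ & Frobenius scalar product and norm\\
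$\|A\|_2$, $\sigma_r(A)$ & Spectral norm, singular value of order $r$\\
$\Or$ & Group of $r$-by-$r$ orthogonal matrices\\
$[A,B]=AB-BA$ & Commutator\\
$\Theta=\pi/\sqrt2$ & An angle with $\cos\Theta<0<\sin\Theta$\\
$C$, $O(\cdot)$ & Absolute constants, independent of $l$, $m$ and $r$
\end{tabular}
\end{center}

\section{Riemannian set up: geodesics and a criterion for minimality}\label{sec:setup}

Paths are always of class $H^1$. By the Cauchy--Schwarz inequality and
reparameterization, $d(A,B)^2$ is the infimum of the energy $\int_0^1\|\dot R\|^2\D t$
over the paths of $\M$ from $A$ to $B$. A geodesic is a smooth curve whose acceleration is
normal to $\M$.

A matrix $R\in\M$ whose leading $r$-by-$r$ block $S$ is invertible is written
\begin{equation}\label{eq:chart}
R=\begin{pmatrix}S&R_{12}\\R_{21}&R_{21}S^{-1}R_{12}\end{pmatrix},\qquad
\Lambda_1=\begin{pmatrix}-R_{21}S^{-1}&I\end{pmatrix},\qquad
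\Lambda_2=\begin{pmatrix}-S^{-1}R_{12}\\I\end{pmatrix}.
\end{equation}
Then $\Lambda_1R=0$ and $R\Lambda_2=0$, and the normal vectors at $R$ are the matrices of
the form $\Lambda_1^TM\Lambda_2^T$. The geodesic equations of \cite{FL} take the following
form in this chart.

\begin{proposition}
A curve of the form \eqref{eq:chart} is a geodesic if and only if
\begin{equation}\label{eq:geo}
\begin{gathered}
\ddot R=\Lambda_1^T(\Lambda_1\Lambda_1^T)^{-1}\,M\,(\Lambda_2^T\Lambda_2)^{-1}\Lambda_2^T,\\
M=2(\dot R_{21}-R_{21}S^{-1}\dot S)\,S^{-1}(\dot R_{12}-\dot SS^{-1}R_{12}).
\end{gathered}
\end{equation}
It is sufficient that \eqref{eq:geo} holds in the three blocks other than the lower right
one.
\end{proposition}
\begin{proof}
Differentiating twice the identity $R_{22}-R_{21}S^{-1}R_{12}=0$ gives
$\Lambda_1\ddot R\Lambda_2=M$. The right-hand side of \eqref{eq:geo} is the only normal
vector $N$ with $\Lambda_1N\Lambda_2=M$. Finally, the lower right block of any matrix $N$
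is determined by its three other blocks and by $\Lambda_1N\Lambda_2$.
\end{proof}

The next inequality is a global form of the curvature bound of \cite{FL}. It is the local
concavity of the rank constraint used by Barber and Ha \cite{BH}.

\begin{lemma}\label{lem:support}
For $R\in\M$, $N\in\mathcal{N}(R)$ and $R'\in\overline{\M}$,
\[
2\langle N,R'-R\rangle\le\frac{\|N\|_2}{\sigma_r(R)}\,\|R'-R\|^2 .
\]
\end{lemma}
\begin{proof}
Assume $N\ne0$ and let $\lambda=\sigma_r(R)/\|N\|_2$. Then $R$ is a truncated SVD of
$R+\lambda N$, so that $\|\lambda N\|^2\le\|R+\lambda N-R'\|^2$. Expanding the right-hand
side gives the result.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $R:[0,T]\to\M$ be a geodesic and $V=\|\ddot R\|_2/\sigma_r(R)$. Assume that
\begin{equation}\label{eq:positive}
\int_0^T\big(\|\dot\zeta\|^2-V\|\zeta\|^2\big)\D t>0
\end{equation}
for every nonzero path $\zeta$ vanishing at $0$ and $T$. Then, up to reparameterization,
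$R$ is the unique shortest path of $\overline{\M}$ between its endpoints.
\end{proposition}
\begin{proof}
If $R+\zeta$ is another path of $\overline\M$ with the same endpoints, its energy exceeds
that of $R$ by $\int_0^T(\|\dot\zeta\|^2-2\langle\ddot R,\zeta\rangle)\D t$. This is
positive by Lemma~\ref{lem:support} and \eqref{eq:positive}.
\end{proof}

The last statement of this section is a simple version of the equivalence of distances
established in \cite{KPR}.

\begin{proposition}\label{prop:sqrt2}
For all $A,B\in\M$, one has $\|A-B\|\le d(A,B)\le\sqrt2\,\|A-B\|$.
\end{proposition}
\begin{proof}
Let the columns of $U$ and $V$ be orthonormal bases of the column space of $A$ and of the
row space of $B$. The matrix $A'=AVV^T$ satisfies $\|A-A'\|^2+\|A'-B\|^2=\|A-B\|^2$, so the
broken line $A,A',B$ has length at most $\sqrt2\|A-B\|$. An arbitrarily small perturbation
of $A'$ among the matrices $USV^T$ gives it rank $r$. The two segments then lie in the
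vector spaces $\{UZ^T\}$ and $\{ZV^T\}$. In these spaces the matrices of rank less than $r$
have codimension at least two, so they can be avoided at an arbitrarily small cost in
length.
\end{proof}

\section{Short geodesics: injectivity radius and computation}\label{sec:local}

The curvature of $\M$ may become arbitrarily large within distance $\sigma_r(R_0)$ of a
point $R_0$. A geodesic can however approach the singular matrices quickly only if it
bends little. This trade-off is enough to determine the injectivity radius.

\begin{theorem}\label{thm:inj}
Let $R_0\in\M$ and $\sigma=\sigma_r(R_0)$. Every unit speed geodesic starting from $R_0$ is
defined on $[0,\sigma)$ and is the unique shortest path to each of its points. The
injectivity radius of $\M$ at $R_0$ is equal to $\sigma$.
\end{theorem}
\begin{proof}
Let $R(t)$ be such a geodesic, $\rho(t)=\sigma_r(R(t))$ and $s=\sigma-t$. The function $\rho$
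is $1$-Lipschitz, so $\rho\ge s$. Hence $R$ stays in a compact subset of $\M$ up to any
time $T<\sigma$, and it is defined on $[0,\sigma)$.

At a given time, choose orthonormal bases in which $R_{12}=0$ and $R_{21}=0$. Then
$\|\dot S\|^2+\|\dot R_{12}\|^2+\|\dot R_{21}\|^2=1$, and \eqref{eq:geo} gives
\[
\|\ddot R\|_2\le\frac{2\|\dot R_{21}\|\,\|\dot R_{12}\|}{\rho}\le\frac{1-\|\dot S\|^2}{\rho}.
\]
The nonzero singular values of $R(t+h)$ agree to first order in $h$ with those of
$S+h\dot S$, so $|\dot\rho|\le\|\dot S\|$ almost everywhere. Therefore
$V\le(1-\dot\rho^2)/\rho^2$. Consider the Lipschitz function $w=s/(2\rho^2)-1/s$ on $[0,T]$,
and let $y=s/\rho\in(0,1]$. A direct computation gives
\[
\dot w+w^2+V\le\frac1{\rho^2}\Big(\frac{y^2-1}2-\big(\dot\rho+\tfrac y2\big)^2\Big)\le0 .
\]
For $\zeta$ vanishing at $0$ and $T$, an integration by parts then yields
\[
\int_0^T\big(\|\dot\zeta\|^2-V\|\zeta\|^2\big)\D t
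\ge\int_0^T\big(\|\dot\zeta\|^2+(\dot w+w^2)\|\zeta\|^2\big)\D t
=\int_0^T\|\dot\zeta-w\zeta\|^2\D t .
\]
The last integral vanishes only if $\zeta=0$, so Proposition~\ref{prop:criterion} applies.

The exponential map is thus injective on the open ball of radius $\sigma$. It has no
critical point there, because a geodesic stops minimizing after a conjugate point. It is
not defined on any larger ball, because the straight line that shrinks the smallest
singular value of $R_0$ leaves $\M$ at time $\sigma$.
\end{proof}

The criterion of Proposition~\ref{prop:criterion} only involves spectral norms. It
therefore also covers geodesics whose length is of order $\sqrt r\,\sigma_r$.

\begin{theorem}\label{thm:local}
There is an absolute constant $c>0$ with the following property. If $A,B\in\M$ and
$\|A-B\|_2\le c\,\sigma_r(A)$, then there is a unique shortest path from $A$ to $B$, and it
is a geodesic of $\M$. Given an SVD of $A$, its initial velocity and its length are
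computed with relative error $\eps$ in a number of arithmetic operations polynomial in $l$,
$m$ and $\log(1/\eps)$.
\end{theorem}
\begin{proof}
After scaling and an orthogonal change of bases, $A=\diag(S_0,0)$ and $\sigma_r(A)=1$. Denote
by $z$ the matrix \eqref{eq:chart} with its lower right block replaced by zero. Equation
\eqref{eq:geo} reads $\ddot z=g(z,\dot z)$, where $g$ is quadratic in $\dot z$. The difference
$\Delta=z_B-z_A$ satisfies $\|\Delta\|_2\le2c$.

For a matrix power series $v=\sum_jv_jt^j$ and $\rho\in\{1,2\}$, let
$|v|_{(\rho)}=\sum_j\rho^j\|v_j\|_2$. These norms are submultiplicative and invariant under
transposition. On the set of series with zero lower right block and
$|v|_{(2)}\le2\|\Delta\|_2$, define
\[
z=z_A+\int_0^tv,\qquad G=\int_0^tg(z,v),\qquad \mathcal{F}v=\Delta+G-\int_0^1G\D t .
\]
For small $c$, the three inverses in \eqref{eq:geo} are given by Neumann series of norm at
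most $2$. Hence $|G|_{(2)}\le Cc\|\Delta\|_2$, and $v\mapsto G$ is $Cc$-Lipschitz for both
norms. So $\mathcal{F}$ maps the set into itself and is a contraction, with factor at most
$1/2$. Its fixed point satisfies $\ddot z=g(z,\dot z)$ and $z(1)=z_B$, and defines a geodesic
from $A$ to $B$. Along this geodesic $\sigma_r\ge1/2$ and $\|\ddot R\|_2\le Cc^2$. Thus
$V<\pi^2$, and \eqref{eq:positive} follows from Wirtinger's inequality.

Replacing $G$ by its Taylor polynomial of degree $k$ preserves these estimates, and changes
$\mathcal{F}v$ by at most $C2^{-k}\|\Delta\|_2$ in the norm $|\cdot|_{(1)}$. Therefore $k$
iterations of the truncated map, started from $\Delta$, give the initial velocity $v(0)$
within $C2^{-k}\|\Delta\|_2$ in spectral norm. Each iteration consists of a fixed number of
products and inversions of truncated series. Since $d(A,B)=\|v(0)\|\ge\|\Delta\|_2/2$, it is
enough to take $k$ of order $\log(lm/\eps)$.
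\end{proof}

\section{The distance near two competing truncations of the identity}\label{sec:exp}

In this section $l=m=2r$, and matrices are split into four $r$-by-$r$ blocks.

\begin{definition}
To a symmetric matrix $D$ with $\|D\|_2<1$ and an arbitrary matrix $P$, both of size $r$,
are associated the two points of $\M$
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}I+D&-P^T\\P&-P(I+D)^{-1}P^T\end{pmatrix},\qquad
B=\begin{pmatrix}0&0\\0&I-D\end{pmatrix},
\end{equation}
the number
\[
K=(1-\cos\Theta)(\|A\|^2+\|B\|^2)+4\cos\Theta\,\|D\|^2+\frac{2\sqrt2}{\pi}\sin\Theta\,\|P\|^2,
\]
and the function of $Q\in\Or$
\begin{equation}\label{eq:Psi}
\Psi_{D,P}(Q)=c_1\|DQ-QD\|^2+c_2\|Q^TP-P^TQ\|^2,
\end{equation}
where $c_1=-\cos\Theta>0$ and $c_2=\sqrt2\,\sin\Theta\,(\pi^2-8)/(16\pi)>0$.
\end{definition}

\begin{theorem}\label{thm:exp}
There are absolute constants $\eps_0>0$ and $C$ such that, if
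$\|D\|_2,\|P\|_2\le\eps\le\eps_0$, then
\[
\Big|\,d(A,B)^2-K-\min_{Q\in\Or}\Psi_{D,P}(Q)\,\Big|\le C\eps^3r .
\]
\end{theorem}

It is essential that the hypothesis involves spectral norms and that the remainder is
proportional to $r$. A fixed $\eps$ then produces a variation of the distance that is a
fixed fraction of the distance itself. The proof occupies the rest of the section.

\subsection{A change of variables}
Since $\M$ is a cone, the radial motion can be removed by the classical transformation of
a free particle into a harmonic oscillator \cite{Nie}. For a path $X:[0,\pi]\to\M$, let
\[
\Act(X)=\int_0^\pi\big(\|X'\|^2-\tfrac12\|X\|^2\big)\D s .
\]

\begin{lemma}\label{lem:lens}
With the infimum taken over the paths of $\M$ from $A$ to $B$,
\[
d(A,B)^2=(1-\cos\Theta)(\|A\|^2+\|B\|^2)+\sqrt2\,\sin\Theta\;\inf_X\Act(X).
\]
\end{lemma}
\begin{proof}
Write $(1-t)+te^{i\Theta}=\rho(t)e^{i\theta(t)}$ for $t\in[0,1]$. Then $\rho(0)=\rho(1)=1$ and
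\[
\rho^2\dot\theta=\sin\Theta,\qquad\ddot\rho=\rho\dot\theta^2,\qquad
\dot\rho(1)=-\dot\rho(0)=1-\cos\Theta .
\]
The formula $R(t)=\rho(t)X(\sqrt2\,\theta(t))$ is a bijection between the paths from $A$ to
$B$ parameterized by $[0,1]$ and by $[0,\pi]$. An integration by parts gives
\[
\int_0^1\|\dot R\|^2\D t=\big[\rho\dot\rho\|X\|^2\big]_0^1
+\int_0^1\rho^2\dot\theta^2\big(2\|X'\|^2-\|X\|^2\big)\D t,
\]
and the last integral is $\sqrt2\sin\Theta\,\Act(X)$.
\end{proof}

For $Q\in\Or$, introduce
\[
Z=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
W_Q=\begin{pmatrix}0&Q^T\\Q&0\end{pmatrix},\qquad
X_Q(s)=\tfrac12(I+\cos s\,Z+\sin s\,W_Q).
\]
Each $X_Q(s)$ is an orthogonal projector of rank $r$, and $X_Q$ goes from $\diag(I,0)$ to
$\diag(0,I)$. These paths are the minimizers of $\Act$ when $D=P=0$. The next lemma states
that every nearly optimal path of the perturbed problem is close to one of them.

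\begin{lemma}\label{lem:stability}
For every $C_0$ there is $C_0'$, depending only on $C_0$, with the following property. Let
$\|D\|_2,\|P\|_2\le\eps\le1/2$, and let $X$ be a path of $\overline{\M}$ from $A$ to $B$ with
$\Act(X)\le C_0\eps^2r$. Then $\int_0^\pi\|X-X_Q\|^2\D s\le C_0'\eps^2r$ for some $Q\in\Or$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:stability}.
\end{proof}

\subsection{Approximate geodesics}
Fix $Q\in\Or$. Let $T=D+Q^TDQ$, and write $Q^TP=\Sigma+\Omega$ with $\Sigma$ symmetric and
$\Omega$ skew-symmetric. Define
\begin{equation}\label{eq:q}
q(Q)=\frac{\cot\Theta}{\sqrt2}\|T\|^2+\frac2\pi\|\Sigma\|^2+\frac\pi4\|\Omega\|^2 .
\end{equation}

\begin{lemma}\label{lem:approx}
If $\eps$ is small enough, there is a smooth path $X^*$ of $\M$ from $A$ to $B$ such that
\begin{enumerate}
\item[(i)] $\|X^*(s)-X_Q(s)\|_2\le C\eps$ for all $s$;
\item[(ii)] $|\Act(X^*)-q(Q)|\le C\eps^3r$;
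\item[(iii)] for all $s$, there is $N(s)\in\mathcal{N}(X^*(s))$ with
\[
\big\|{X^*}''+\tfrac12X^*-N\big\|_2\le C\eps^2,\qquad
\frac{\|N\|_2}{\sigma_r(X^*)}\le\frac12+C\eps .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Construction.} Consider the scalar functions
\begin{gather*}
\varphi(s)=\frac12+\frac{\sin(\sqrt2(s-\pi/2))}{2\sin\Theta},\\
\alpha(s)=\frac{1+\cos s}2-\frac\pi8\sin s,\qquad
\chi(s)=\frac s2+\sin s+\frac\pi4(\cos s-1).
\end{gather*}
At $s=0$ and $s=\pi$, the function $\varphi$ takes the values $0$ and $1$, the function $\alpha$
takes the values $1$ and $0$, and $\chi$ vanishes. Moreover
$\varphi'(0)=\varphi'(\pi)=\cot\Theta/\sqrt2$ and $\alpha'(0)=-\pi/8$. Let
\[
x=D-\varphi T+\chi\Omega,\qquad
a=-\tfrac12\big(\varphi'-\varphi'(0)\big)T+\alpha\Omega,\qquad
b=\Big(1-\frac s\pi\Big)\Sigma .
\]
Denote by $a_-=(a-a^T)/2=\alpha\Omega$ the skew-symmetric part of $a$. The relations
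$\varphi'''=-2\varphi'$, $\chi'=2\alpha-\frac12$ and $\alpha''=\frac12-\alpha$ give
\begin{equation}\label{eq:jacobi}
x''=2a',\qquad a''+x'=a_-,\qquad b''=0,\qquad b=b^T .
\end{equation}
With $z=(a+b)(I+x)^{-1}(a-b)$, set
\[
Y=\begin{pmatrix}I+x&a-b\\a+b&z\end{pmatrix},\qquad
J=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\qquad
U(s)=\diag(I,Q)\,e^{sJ/2},\qquad X^*=UYU^T .
\]
The matrix $U$ is orthogonal and $Y$ has rank $r$. The boundary values above give $X^*(0)=A$
and $X^*(\pi)=B$. The matrices $x,a,b$ and their first two derivatives are $O(\eps)$ in
spectral norm, and those of $z$ are $O(\eps^2)$. Since $X_Q=U\diag(I,0)U^T$, (i) follows.

\emph{Value of the action.} One has ${X^*}'=U(\nabla Y)U^T$, where
\[
\nabla Y=Y'+\tfrac12[J,Y]=
\begin{pmatrix}x'-a&a'-b'+\frac12(I+x-z)\\a'+b'+\frac12(I+x-z)&z'+a\end{pmatrix}.
\]
The trace of a product of at least three $r$-by-$r$ matrices of spectral norm $O(\eps)$ is
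$O(\eps^3r)$. In particular $\Tr z=\|a\|^2-2\|a_-\|^2-\|b\|^2+O(\eps^3r)$. Up to an error
$O(\eps^3r)$, it follows that
\begin{align*}
\|\nabla Y\|^2-\tfrac12\|Y\|^2
&=2\Tr a'+\|x'-a\|^2+2\|a'\|^2+2\langle a',x\rangle+2\|b'\|^2-\|b\|^2-\Tr z\\
&=2\Tr a'+\|x'\|^2+2\|a'\|^2+2\langle a',x\rangle-2\langle x',a\rangle+2\|a_-\|^2+2\|b'\|^2\\
&=\frac{\mathrm{d}}{\mathrm{d}s}\Big(2\Tr a+\langle x,x'\rangle+2\langle a,a'\rangle+2\langle b,b'\rangle\Big),
\end{align*}
where \eqref{eq:jacobi} is used in the last line. Now integrate over $[0,\pi]$. The trace of $a$
vanishes at both ends, because $a(0)=\Omega$ and $a(\pi)=0$. The three other terms contribute
$\varphi'(0)\|T\|^2$, $\frac\pi4\|\Omega\|^2$ and $\frac2\pi\|\Sigma\|^2$. This proves (ii).

\emph{Residual.} One has ${X^*}''+\frac12X^*=UGU^T$ with $G=\nabla^2Y+\frac12Y$. Up to errors
$O(\eps^2)$ in spectral norm, the blocks of $G$ are
\begin{align*}
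G_{11}&=x''-2a'=0,&
G_{12}&=a''-b''+x'-\tfrac12(a+b)=-\tfrac12(a+b)^T,\\
G_{22}&=\tfrac12(I+x)+2a',&
G_{21}&=a''+b''+x'-\tfrac12(a-b)=-\tfrac12(a-b)^T,
\end{align*}
again by \eqref{eq:jacobi}. Let $\Lambda_1$ and $\Lambda_2$ be the matrices \eqref{eq:chart}
attached to $Y$. Since $G_{22}=\frac12I+O(\eps)$, the normal vector
$\Lambda_1^TG_{22}\Lambda_2^T$ has the same four blocks as $G$ up to $O(\eps^2)$. Its spectral
norm is $\frac12+O(\eps)$, and $\sigma_r(Y)=1+O(\eps)$. Hence (iii) holds with
$N=U\Lambda_1^TG_{22}\Lambda_2^TU^T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}
By Lemma~\ref{lem:approx}(ii), $\inf\Act\le\min q+C\eps^3r$, and this is at most $C\eps^2r$.

For the converse inequality, it is enough to consider paths $X$ from $A$ to $B$ with
$\Act(X)\le C\eps^2r$. Let $Q$ be given by Lemma~\ref{lem:stability}, let $X^*$ be the
corresponding path of Lemma~\ref{lem:approx}, and set $\zeta=X-X^*$. Then $\zeta$ vanishes at
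both ends and $\int_0^\pi\|\zeta\|^2\D s\le C\eps^2r$. Since $\Act$ is quadratic,
\[
\Act(X)-\Act(X^*)=\int_0^\pi\Big(\|\zeta'\|^2-\tfrac12\|\zeta\|^2
-2\big\langle{X^*}''+\tfrac12X^*,\zeta\big\rangle\Big)\D s .
\]
Lemma~\ref{lem:approx}(iii) and Lemma~\ref{lem:support} give
\[
2\big\langle{X^*}''+\tfrac12X^*,\zeta\big\rangle
\le\big(\tfrac12+C\eps\big)\|\zeta\|^2+C\eps^2\sqrt r\,\|\zeta\| .
\]
No pointwise smallness of $\zeta$ is needed here. By Wirtinger's inequality,
$\int_0^\pi(\|\zeta'\|^2-\|\zeta\|^2)\D s\ge0$. Therefore
\[
\Act(X)-\Act(X^*)\ge-\int_0^\pi\big(C\eps\|\zeta\|^2+C\eps^2\sqrt r\,\|\zeta\|\big)\D s
\ge-C\eps^3r .
\]
Thus $\inf\Act=\min q+O(\eps^3r)$. It remains to insert in \eqref{eq:q} the identities
\[
\|T\|^2=4\|D\|^2-\|DQ-QD\|^2,\qquad
\|\Sigma\|^2=\|P\|^2-\|\Omega\|^2,\qquad
2\Omega=Q^TP-P^TQ,
\]
and to apply Lemma~\ref{lem:lens}.\qed

\begin{remark}
For $D=P=0$, the theorem gives $d(A,B)=\sqrt2\,\sin(\Theta/2)\,\|A-B\|$. The constant $\sqrt2$
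of Proposition~\ref{prop:sqrt2} therefore cannot be lowered below
$\sqrt2\sin(\Theta/2)\approx1.267$.
\end{remark}

\section{Hardness of approximation}\label{sec:hard}

For a $3$-regular graph on $\nu$ vertices and a vector of signs $e\in\{\pm1\}^\nu$, let $u(e)$
be the number of edges $ij$ with $e_i=e_j$, and let $u^*=\min_eu(e)$. The maximum cut of the
graph is $3\nu/2-u^*$. The following consequence of the PCP theorem is used \cite{BK}:
\begin{equation}\label{eq:maxcut}
\text{there is $\delta_0>0$ such that computing $u^*$ with additive error $\delta_0\nu$ is NP-hard.}
\end{equation}

The function \eqref{eq:Psi} has only two terms, and the spectral norms of $D$ and $P$ must
remain bounded as $r$ grows. The next proposition shows that this still suffices to force
$Q$ close to a matrix of signs.

\begin{proposition}\label{prop:gadget}
There are absolute constants $k$ and $C$ with the following property. Given an integer
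$w\ge1$ and a $3$-regular graph on $\nu$ vertices, one can construct in time polynomial in
$\nu$ and $w$ an integer $n$ and two integer matrices $\hat D$, $\hat P$ of size
$r=(k+2)\nu n$, with $\hat D$ diagonal and $\|\hat D\|_2,\|\hat P\|_2\le Cw^2$, such that
\[
\Big|\min_{Q\in\Or}\Psi_{\hat D,\hat P}(Q)-8c_2\,n\,u^*\Big|\le\frac{Cr}{w}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gadget}.
\end{proof}

\begin{theorem}\label{thm:hard}
For every $\eta>0$ there is $\delta>0$ such that the following problem is NP-hard: given an
integer $r$ and two rational $2r$-by-$2r$ matrices $A$ and $B$ of rank $r$, compute $d(A,B)$
within a factor $1+\delta$. This remains true when the input is restricted to pairs whose
nonzero singular values all lie in $[1-\eta,1+\eta]$ and that satisfy
$\|A-B\|_2\le(1+\eta)\sigma_r(A)$.
\end{theorem}
\begin{proof}
Let an integer $w$ and a small rational $\tau>0$ be fixed; they are chosen below. Given a
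$3$-regular graph, let $D=\tau\hat D$ and $P=\tau\hat P$, and define $A$ and $B$ by
\eqref{eq:AB}. These rational matrices are computed in polynomial time. With
$\eps=Cw^2\tau$, they are within $C\eps$ of $\diag(I,0)$ and $\diag(0,I)$ in spectral norm. The
restrictions on the input thus hold when $\tau$ is small.

The function $\Psi_{D,P}$ is homogeneous of degree two in $(D,P)$. Theorem~\ref{thm:exp} and
Proposition~\ref{prop:gadget} therefore give
\[
\big|d(A,B)^2-K-8c_2\tau^2n\,u^*\big|\le C\tau^2r\Big(\frac1w+w^6\tau\Big).
\]
Assume that $\tilde d$ approximates $d(A,B)$ within a factor $1+\delta$, with $\delta\le1$. Since
$d(A,B)^2\le Cr$, one has $|\tilde d^{\,2}-d(A,B)^2|\le C\delta r$. Using $r/n=(k+2)\nu$, this yields
\[
\Big|\frac{\tilde d^{\,2}-K}{8c_2\tau^2n}-u^*\Big|
\le C\nu\Big(\frac1w+w^6\tau+\frac{\delta}{\tau^2}\Big).
\]
Choose first $w$ large, then $\tau$ small, then $\delta$ small, all independently of the graph,
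so that the right-hand side is at most $\delta_0\nu/2$. The numbers $K$ and $c_2$ are computable
to the required accuracy in polynomial time. One obtains $u^*$ with additive error
$\delta_0\nu$, and the conclusion follows from \eqref{eq:maxcut}.
\end{proof}

\begin{remark}
In the proof of Theorem~\ref{thm:exp}, the lower bound holds for all paths of $\overline{\M}$,
while the upper bound uses paths whose nonzero singular values stay between two absolute
constants. Theorem~\ref{thm:hard} therefore also holds for the length metric of the closed
variety $\overline\M$. It extends to all formats with $l,m\ge2r$ by padding with zeros, since
deleting rows and columns increases neither ranks nor lengths.
\end{remark}

\section{Conclusion}

The geodesic distance of the embedded fixed rank manifold was shown to admit no polynomial
time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The use of retractions and of other
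metrics for global tasks thus has a complexity-theoretic justification. The smallest singular
value sets the scale of the difficulty. It is exactly the injectivity radius, shortest paths
are computable up to a fixed fraction of it in spectral norm, and they are hard to
approximate once it is slightly exceeded.

Several questions are not settled here. The constant $\delta$ is very small, and the best
factor achievable in polynomial time is only located between $1+\delta$ and $\sqrt2$. It is
not known whether Theorem~\ref{thm:local} holds for every $c<1$. The rank is part of the
input in Theorem~\ref{thm:hard}, so no hardness is claimed for a fixed small rank. Finally,
the theorem concerns the endpoint problem, and does not decide whether the initial value
problem \eqref{eq:geo} has a closed form solution.

\appendix

\section{Proof of Lemma~\ref{lem:stability}}\label{app:stability}

Let $\tau=\eps\sqrt r$, and denote by $\|\cdot\|_{L^2}$ the norm of $L^2(0,\pi)$. In this proof,
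constants may depend on $C_0$.

\emph{A decomposition of the action.} Let $H=2X-I$ and $\psi=\|X-I\|^2-r$. Expanding the
squares gives $\|X\|^2=\frac12\|H\|^2-\psi$, hence
\[
4\Act(X)=\int_0^\pi\big(\|H'\|^2-\|H\|^2+2\psi\big)\D s .
\]
If $\Pi$ is an orthogonal projector of rank $r$ whose range contains that of $X(s)$, then
$\psi(s)=\|X(s)-\Pi\|^2$. So $\psi\ge0$, and $H(s)$ is within distance $2\sqrt{\psi(s)}$ of a
symmetric matrix whose square is $I$. Such a matrix is called a reflection below.

Write $H=\cos s\,Z+\sin s\,W+\xi$, where the constant matrix $W$ is chosen so that
$\int_0^\pi\xi\sin s\D s=0$. The boundary values $\xi(0)=2A-I-Z$ and $\xi(\pi)=2B-I+Z$ have norm
at most $C\tau$. An integration by parts gives
\begin{equation}\label{eq:split}
4\Act(X)=\int_0^\pi\big(\|\xi'\|^2-\|\xi\|^2+2\psi\big)\D s-4\langle W,A+B-I\rangle .
\end{equation}
Subtract from $\xi$ a function orthogonal to $\sin s$, with the same boundary values and of
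$H^1$ norm at most $C\tau$. The difference $\xi_0$ satisfies
$\|\xi_0'\|_{L^2}^2\ge4\|\xi_0\|_{L^2}^2$. It follows that
\[
\int_0^\pi\big(\|\xi'\|^2-\|\xi\|^2\big)\D s\ge\|\xi\|_{L^2}^2-C\tau^2 .
\]
The off-diagonal blocks of $A+B-I$ are $P$ and $-P^T$, so $\langle W_Q,A+B-I\rangle=0$ for
every $Q$. With
\[
\mu=\min_{Q\in\Or}\|W-W_Q\|,\qquad \beta^2=\|\xi\|_{L^2}^2+\int_0^\pi\psi\D s,
\]
the hypothesis and \eqref{eq:split} therefore give
\begin{equation}\label{eq:beta}
\beta^2\le C\tau^2+C\tau\mu .
\end{equation}

\emph{Proof that $\mu\le C\beta$.} The matrix $\cos s\,Z+\sin s\,W$ is within distance
$\gamma(s)=\|\xi(s)\|+2\sqrt{\psi(s)}$ of a reflection, and $\|\gamma\|_{L^2}\le C\beta$. Choose
$s_1\in[\pi/4,3\pi/4]$ with $\gamma(s_1)\le C\beta$, and let $H_1$ be the corresponding
reflection. Then $W_1=(H_1-\cos s_1\,Z)/\sin s_1$ is symmetric, with $\|W_1\|_2\le C$ and
$\|W-W_1\|\le C\beta$.

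The matrix $h(s)=\cos s\,Z+\sin s\,W_1$ has bounded spectral norm and is within distance
$\gamma(s)+C\beta$ of a reflection. Hence $\|h^2-I\|_{L^2}\le C\beta$. On the other hand,
\[
h^2-I=\sin s\cos s\,(ZW_1+W_1Z)+\sin^2s\,(W_1^2-I),
\]
and the functions $\sin s\cos s$ and $\sin^2s$ are orthogonal in $L^2(0,\pi)$. Thus
$\|ZW_1+W_1Z\|$ and $\|W_1^2-I\|$ are at most $C\beta$. The first bound says that the diagonal
blocks of $W_1$ have norm at most $C\beta$. The second then shows that the lower left block
$M$ of $W_1$ satisfies $\|M^TM-I\|\le C\beta$. Since $|\sigma-1|\le|\sigma^2-1|$ for $\sigma\ge0$,
an orthogonal polar factor $Q$ of $M$ satisfies $\|M-Q\|\le C\beta$. This proves
$\mu\le C\beta$.

With \eqref{eq:beta}, one obtains $\beta\le C\tau$ and $\mu\le C\tau$. The lemma follows from
$2(X-X_Q)=\sin s\,(W-W_Q)+\xi$.\qed

\section{Proof of Proposition~\ref{prop:gadget}}\label{app:gadget}

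The construction uses a bounded number of matrices such that any matrix nearly commuting
with them is close to their commutant. Obtaining them from an expanding group is the idea
behind quantum expanders \cite{Har}.

\emph{The group.} The group $\mathrm{SL}_3(\Z)$ is generated by the elementary matrices
$I+E_{ij}$. If $\Delta\in\mathrm{SL}_3(\Z)$ is diagonal with $\Delta_{ii}=-\Delta_{jj}$, then
$\Delta$ and $\Delta(I+E_{ij})$ are involutions. One can therefore fix involutions
$g_1,\dots,g_k$ that generate the group. By Kazhdan's property (T) \cite{BHV}, there is a
constant $C$ such that, for every orthogonal representation of $\mathrm{SL}_3(\Z)$ and every
vector $v$,
\begin{equation}\label{eq:T}
\|v-\bar v\|\le C\sum_{j=1}^k\|g_jv-v\|,
\end{equation}
where $\bar v$ is the orthogonal projection of $v$ onto the invariant vectors.

Let $h$ be the smallest power of two with $h\ge\max(\nu,w^2)$. By Bertrand's postulate, there
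is a prime $p$ with $h\le p^2\le16h$. Let $n=p^2+p+1$, so that $h\le n\le48h$. The group acts
doubly transitively on the $n$ points of the projective plane over $\mathbb{F}_p$. The
matrices commuting with this action on $\R^n$ are thus spanned by $I_n$ and by the orthogonal
projector $\Pi$ onto the constant vectors. Denote by $G_j$ the matrix of $g_j$ on
$\R^\nu\otimes\R^n$, the action being trivial on the first factor. It is a symmetric
permutation matrix.

\emph{The matrices.} Let $f_1,\dots,f_\nu\in\{\pm1\}^n$ be distinct rows of the Sylvester--Hadamard
matrix of order $h$, padded with ones. Then $\|f_i-f_j\|^2=2h\ge n/24$ for $i\ne j$. Let $F$ be the
diagonal matrix of size $\nu n$ whose $i$th diagonal block is $\diag(f_i)$. Let $\Gamma$ be the
skew-symmetric adjacency matrix of an arbitrary orientation of the graph, and
$\hat\Gamma=\Gamma\otimes I_n$, so that $\|\hat\Gamma\|_2\le3$.

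Matrices of size $r=(k+2)\nu n$ are split into blocks of size $\nu n$, indexed by $0,\dots,k+1$.
Let $\hat D$ be block diagonal with $\hat D_{jj}=w^2(3jI+F)$. The nonzero blocks of $\hat P$ are
\[
\hat P_{0j}=\hat P_{j0}=wI\quad(0\le j\le k+1),\qquad
\hat P_{jj}=wG_j\quad(1\le j\le k),\qquad
\hat P_{k+1,k+1}=\hat\Gamma .
\]
Then $\|\hat D\|_2\le Cw^2$ and $\|\hat P\|_2\le Cw$. For a block diagonal matrix
$Q'=\diag(Q_0,\dots,Q_{k+1})$, the blocks of the skew-symmetric matrix $Q'^T\hat P-\hat P^TQ'$ on
and above the diagonal are zero, except for
\begin{equation}\label{eq:blocks}
\begin{gathered}
w(Q_0^T-Q_j)\quad(0\le j\le k+1),\qquad
w(Q_j^TG_j-G_jQ_j)\quad(1\le j\le k),\\
Q_{k+1}^T\hat\Gamma+\hat\Gamma Q_{k+1}.
\end{gathered}
\end{equation}

\emph{Upper bound.} For $e\in\{\pm1\}^\nu$, let $Q^e\in\Or$ be block diagonal with all diagonal blocks
equal to $\diag(e)\otimes I_n$. It commutes with $\hat D$, and only the last block in
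\eqref{eq:blocks} can be nonzero. The squared norm of that block is
\[
n\sum_{i,j}\Gamma_{ij}^2(e_i+e_j)^2=8n\,u(e).
\]
Hence $\min\Psi_{\hat D,\hat P}\le8c_2nu^*\le Cr$.

\emph{Lower bound.} Let $Q$ be a minimizer, $Q'=\diag(Q_0,\dots,Q_{k+1})$ its block diagonal part,
and $\kappa=\sqrt r/w$. Diagonal entries of $\hat D$ that belong to different blocks differ by at
least $w^2$. The bound $\|\hat DQ-Q\hat D\|\le C\sqrt r$ thus gives
\[
\|Q-Q'\|\le C\kappa/w,\qquad\|[F,Q_0]\|\le C\kappa/w .
\]
Since $\|\hat P\|_2\le Cw$, it follows that
\begin{equation}\label{eq:compare}
\|Q'^T\hat P-\hat P^TQ'\|\le\|Q^T\hat P-\hat P^TQ\|+C\kappa\le C\sqrt r .
\end{equation}
By \eqref{eq:blocks}, the matrices $Q_0-Q_0^T$, $Q_j-Q_0$ and $[G_j,Q_0]$ then all have norm at
most $C\kappa$.

Apply \eqref{eq:T} to $Q_0$, for the action by conjugation. The projection $\bar Q_0$ is an average
of orthogonal conjugates of $Q_0$, so $\|\bar Q_0\|_2\le1$. It is invariant, so
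\[
\bar Q_0=M\otimes(I_n-\Pi)+M'\otimes\Pi,\qquad\|M\|_2\le1,\quad\|M'\|_2\le1,
\]
for two $\nu$-by-$\nu$ matrices $M$ and $M'$. As $n\ge w^2$, one has
$\|\bar Q_0-M\otimes I_n\|=\|M'-M\|\le2\sqrt\nu\le2\kappa$. Therefore
$\|Q_0-M\otimes I_n\|\le C\kappa$, and
\[
\frac n{24}\sum_{i\ne j}M_{ij}^2\le\sum_{i,j}M_{ij}^2\|f_i-f_j\|^2
=\|[F,M\otimes I_n]\|^2\le C\kappa^2 .
\]
So $Q$ is within distance $C\kappa$ of the diagonal matrix $I_{k+2}\otimes\diag(M_{ii})\otimes I_n$.
An orthogonal matrix nearest to a diagonal matrix is obtained by replacing the diagonal entries
with their signs. Since $Q$ is orthogonal, there is thus $e\in\{\pm1\}^\nu$ with
$\|Q-Q^e\|\le C\kappa$.

The last block in \eqref{eq:blocks} then has norm at least $\sqrt{8n\,u(e)}-C\kappa$. By
\eqref{eq:compare},
\[
\|Q^T\hat P-\hat P^TQ\|\ge\sqrt{8n\,u^*}-C\kappa .
\]
Since $8nu^*\le Cr$, this gives $\Psi_{\hat D,\hat P}(Q)\ge8c_2nu^*-Cr/w$.\qed

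\end{document}
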